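\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\ci}{{\mathcal I}}
\let\eps=\epsilon

\title{Colouring random intersection graphs:\\ the first moment determines the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each vertex of an arbitrary graph independently with probability $q$. We prove that the expected chromatic number of the sample is given by a first moment linear programme, up to a factor $1+o(1)$ in the number of colours and a polylogarithmic factor in $q$. The result holds for covers by any hereditary family. It gives a theorem of Frankl--R\"odl--Pippenger type for hypergraphs of unbounded edge size.

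We apply it to the random intersection graph $G(n,m,P)$ with arbitrary $m$ and $P$. When all sets have size $k$, we find the asymptotic chromatic number across the transition from monochromatic cliques to independent sets as the obstruction to colouring. When the degrees follow a power law with exponent $\alpha\in(1,2)$, we show that the ratio of the chromatic number to the clique number converges to a constant $c(\alpha)>1$.
\end{abstract}

\emph{keywords: chromatic number, random intersection graph, expectation threshold, spread measure, hypergraph cover, power-law}

\section{Introduction}

In the random intersection graph $G(n,m,P)$, each of $n$ vertices independently draws a size from the distribution $P$, and then a uniformly random set $S_v$ of that size from $m$ attributes. Two vertices are adjacent when their sets meet \cite{kss,gj}. Kurauskas and Bloznelis \cite{kb} found the asymptotic clique number $\omega$ of this graph in the sparse case, including power-law degree distributions.

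Much less is known about its chromatic number $\chi$. The asymptotic formulas known to us concern ranges in which the lower bound $\chi\ge\omega$ is tight \cite{btu,kr}; further bounds appear in \cite{nrs}. For the Erd\H os--R\'enyi graph the obstruction is different. The theorems of Bollob\'as \cite{bol} and \L uczak \cite{luc} say that $\chi$ is determined by the expected number of independent sets. Their proofs, and the extensions to block models \cite{mpst,ik}, use the independence of edges, which intersection graphs lack.

We show that independence of \emph{vertices} is enough.

Let $\ci$ be a family of subsets of a finite set $X$ that is closed under taking subsets and contains all singletons. The main example is the family of independent sets of a graph. For $Y\subseteq X$, let $\chi(Y)$ be the least number of members of $\ci$ that cover $Y$. Let $X_q$ contain each element of $X$ independently with probability $q$. For non-negative weights $w$ on the non-empty members of $\ci$, put $w[S]=\sum_{I\supseteq S}w(I)$, and define
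\[
\tau(p)=\min\Bigl\{\sum_I w(I):\ w[\{v\}]\ge1\text{ for all }v\in X,\ \ w[S]\le p^{|S|-1}\text{ for all }|S|\ge2\Bigr\}.
\]
One should read $p\,w(I)$ as the proposed probability that $I$ is a colour class of $X_p$. The second constraint is a first moment condition: a set cannot lie in a colour class more often than it lies in the sample. Our main result says that there is essentially no other obstruction.

\begin{theorem}\label{thm.main}
There is an absolute constant $N_0$ such that, for all $X$, $\ci$ and $q\in(0,1]$ with $N=q|X|\ge N_0$,
\[
q\,\tau(q)\le \E\chi(X_q)\le\Bigl(1+\frac1{\ln N}\Bigr)\,q\,\tau\Bigl(\frac q{\ln^{25}N}\Bigr).
\]
\end{theorem}

Some loss in the argument of $\tau$ is necessary. For the disjoint union of $N$ cliques of size $1/q\ge\ln N$, we have $\tau(p)\le1/p$ for all $p\le q$, whereas $\E\chi(X_q)\sim\ln N/\ln\ln N$.

Theorem~\ref{thm.main} is a covering counterpart of the expectation threshold theorems \cite{fknp,pp}, which rest on the notion of a spread measure \cite{tal,alwz}. Those results find one member of a family inside a random set. Here we cover the whole random set, with an asymptotically optimal number of members. The case $q=1$, with equal weights on the edges of a hypergraph, gives a deterministic statement.

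\begin{cor}\label{cor.hyp}
Let $H$ be a $k$-uniform $D$-regular hypergraph on $n\ge N_0$ vertices. Suppose that for $2\le j\le k$ every $j$ vertices lie in at most $D(\ln n)^{-25(j-1)}$ edges. Then at most $(1+1/\ln n)\,n/k$ edges cover all the vertices.
\end{cor}

For fixed $k$, the theorem of Frankl, R\"odl and Pippenger \cite{fr,kahn} needs only that pairs lie in $o(D)$ edges. Alon, Bollob\'as, Kim and Vu \cite{abkv} let $k$ grow, but require this proportion to be exponentially small in $k$. The decay rate in Corollary~\ref{cor.hyp} does not depend on $k$.

For intersection graphs the programme can be written in terms of set sizes. Vertices with empty sets are isolated, so assume $P(0)=0$. A \emph{profile} is a non-zero vector $t=(t_x)$ of non-negative integers, indexed by the support of $P$, with $\sum_x x\,t_x\le m$. Put $|t|=\sum_xt_x$. Let $D(t)$ be the probability that $|t|$ independent uniform sets, $t_x$ of them of size $x$, are pairwise disjoint. Let $\Lambda(\gamma)$ be the minimum of $\sum_ta_t$ over $a_t\ge0$ satisfying
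\begin{align}
\sum_ta_t\,t_x&\ge nP(x)&&\text{for all }x,\label{eq.lp1}\\
\sum_ta_t\prod_x(t_x)_{s_x}&\le\gamma^{|s|-1}D(s)\prod_x(nP(x))^{s_x}&&\text{for all profiles $s$ with }|s|\ge2.\label{eq.lp2}
\end{align}
Here $(t)_s=t(t-1)\cdots(t-s+1)$.

\begin{theorem}\label{thm.rig}
As $n\to\infty$, uniformly in $m$ and in $P$ with $P(0)=0$,
\[
\Lambda(1)\le\E\chi(G(n,m,P))\le(1+o(1))\,\Lambda(\ln^{-26}n).
\]
\end{theorem}

We evaluate this in two cases. Let $G(n,m,k)$ be the graph in which all sets have size $k$. Its chromatic number is the chromatic index of a random $k$-uniform hypergraph. An attribute lies in $d=nk/m$ sets on average, so $\chi\ge\omega\ge d$. Put
\[
\Delta=\frac{nk^2}m,\qquad
\psi(x)=\sum_{j\ge1}\frac{x^j}{j(j+1)}=1+\frac{1-x}x\ln(1-x).
\]
The function $\psi$ is convex and increases from $\psi(0)=0$ to $\psi(1)=1$.

\begin{theorem}\label{thm.uniform}
Suppose that $k=o(m)$, $k^2=o(m\ln\Delta)$ and $\ln\Delta/\ln\ln n\to\infty$. Let $x\in(0,1]$ solve $\psi(x)=\min\{1,k^{-1}\ln\Delta\}$. Then
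\[
\chi(G(n,m,k))=(1+o_P(1))\,d/x .
\]
\end{theorem}

Kurauskas and Rybarczyk \cite{kr} proved that $\chi\sim d$ when $k=o(\ln(d/\ln m))$ and $k=o(\ln(m/\ln d))$. Their range includes some smaller values of $d$ than ours. In our range, $\chi\sim d$ holds exactly when $k\le(1+o(1))\ln\Delta$. For $k\gg\ln\Delta$ the formula becomes $\Delta/(2\ln\Delta)$, as in the theorems of Bollob\'as and \L uczak. This covers the dense case $m=\Theta(n)$, $k=\Theta(\sqrt n)$, whose clique number was asked for in \cite{kb}.

The second case is the power-law graph of \cite{kb}. Put $Y=(n/m)^{1/2}|S_1|$ and
\[
K=(1-\alpha/2)^{-\alpha/2}\,n^{1-\alpha/2}(\ln n)^{-\alpha/2}.
\]

\begin{theorem}\label{thm.power}
Let $1<\alpha<2$, and let $m\ge n^\beta$ for a constant $\beta>0$. Suppose that $\pr(Y\ge y)\le C_0y^{-\alpha}$ for all $y>0$, with $C_0$ constant, and that $\pr(Y\ge y)\sim y^{-\alpha}$ for $y=\Theta(\sqrt{n\ln n})$. Then
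\[
\chi(G(n,m,P))=(c(\alpha)+o_P(1))K,
\]
where $c(\alpha)$ is the finite constant defined in Section~\ref{sec.power}. Moreover, $c(\alpha)\ge\cosh(\frac\alpha2\ln\frac32)>1$.
\end{theorem}

Suppose in addition that $\beta>\max\{2-\alpha,\alpha-1\}$ and that the tail asymptotics hold for $n^{1/2-\eps}\le y\le n^{1/2+\eps}$, for some $\eps>0$. Then \cite[Theorem~1.1]{kb} gives $\omega=(1+o_P(1))K$, as in the model of Janson, \L uczak and Norros \cite{jln}. Hence $\chi/\omega\to c(\alpha)>1$ in probability.

Section~\ref{sec.main} contains the proof of Theorem~\ref{thm.main}. Theorems~\ref{thm.rig} and~\ref{thm.uniform} are proved in Section~\ref{sec.rig}, and Theorem~\ref{thm.power} in Section~\ref{sec.power}. We end with some open questions. Throughout, \emph{whp} means with probability tending to $1$.

\section{Covering a random sample}\label{sec.main}

\subsection{Proof of Theorem \ref{thm.main}}

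Put $\ell=\lceil\ln N\rceil$, $p=q/\ln^{25}N$ and $\tau=\tau(p)$. In this section $N$ is large and all implied constants are absolute.

Let $w$ attain $\tau$. We may assume that $w[\{v\}]=1$ for all $v$. Indeed, deleting each $v$ from each member independently with probability $1-1/w[\{v\}]$ increases neither the total weight nor any $w[S]$. Then $\sum_Iw(I)|I|=|X|$ and $\sum_Iw(I)|I|^2\le|X|+p|X|^2$. Since $p|X|\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.tau}
1/(2p)\le\tau\le|X|.
\end{equation}

The upper bound follows from two lemmas. The first covers a sample efficiently, apart from a remainder that lies inside a much sparser sample. The second covers that sparser sample crudely.

\begin{lemma}\label{lem.bulk}
Let $p\ell^{16}\le x\le\ell^{-2}$. There is a coupling of $X_x$, a copy $Y$ of $X_{p\ell^{15}}$, and a list of at most $(1+O(\ell^{-2}))x\tau$ members of $\ci$, with the following property. For every $v$, the probability that $v$ lies in $X_x$, but in neither $Y$ nor a listed member, is at most $2xN^{-4}$.
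\end{lemma}

\begin{lemma}\label{lem.crude}
$\E\chi(X_{p\ell^{15}})=O(p\ell^{18}\tau)$.
\end{lemma}

\begin{proofof}{Theorem \ref{thm.main}}
For the lower bound, fix for each subset of $X$ an optimal partition into members of $\ci$. Give $I$ the weight $q^{-1}\pr(I\text{ is a class of }X_q)$. These weights are feasible for $\tau(q)$, and their sum is $q^{-1}\E\chi(X_q)$.

For the upper bound, choose $x\in[p\ell^{21},2p\ell^{21}]$ such that $q/x$ is an integer. Then $x\le\ell^{-2}$. We colour the vertices missed in Lemma~\ref{lem.bulk} singly. The two lemmas and (\ref{eq.tau}) give
\[
\E\chi(X_x)\le(1+O(\ell^{-2}))x\tau+O(p\ell^{18}\tau)+1=(1+O(\ell^{-2}))x\tau .
\]
Finally, split $X_q$ at random into $q/x$ parts, each distributed as $X_x$, and colour them separately.
\end{proofof}

The idea behind Lemma~\ref{lem.bulk} is as follows. We keep a random background set. By adding a few vertices to it, we can split the result \emph{exactly} into a member of $\ci$ and a new random background. We repeat this many times and show that the added vertices contain a copy of $X_x$. The difficulty is that a fluctuation of the background could attract the added vertices to the same places at every step. To prevent this, each step uses only a small random part of the background.

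\subsection{Extracting one colour class}

Put $b=p\ell^3$, and identify subsets of $X$ with points of $\{0,1\}^X$. Call a function $f:\{0,1\}^X\to[0,e^\ell]$ \emph{global} if, for every $T\subseteq X$ and every way of fixing the coordinates in $T$, the mean of $f$ is at most $2^{|T|}$. Here the other coordinates are independent Bernoulli$(b)$ variables.

\begin{lemma}\label{lem.step}
There is a randomised procedure with input $B\subseteq X$ and the following properties. It visits the vertices in some order. At each vertex $v$ it computes a number $\lambda_v\in[0,1]$ and makes a trial with success probability $\lambda_v$. It then outputs $A\in\ci$ and $B^*\subseteq X$.
\begin{enumerate}
\item[(a)] The set $A\cup B^*$ contains $B$ and every vertex whose trial succeeded.
\item[(b)] If $B$ is distributed as $X_b$, then so is $B^*$.
\item[(c)] Put $\bar\lambda_v=\lambda_v\I_{\{\lambda_v\le b\}}$. The function $f_v(B)=\tau\,\E(\bar\lambda_v\mid B)$ is global, and $\E f_v(X_b)\ge1-24\ell^{-3}$.
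\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a planted model, as in the Bayesian proof of the spread lemma \cite{mnsz}. Let $A$ have law $w/\tau$, let $B^*$ be an independent copy of $X_b$, and put $O=A\cup B^*$. For non-empty $S$, (\ref{eq.tau}) gives
\begin{equation}\label{eq.spread}
\pr(S\subseteq A)\le p^{|S|-1}/\tau\le(2p)^{|S|}.
\end{equation}
Given a linear order $\prec$ on $X$, define
\[
\lambda_v=\pr\bigl(v\in A\mid O\cap\{u:u\prec v\}\bigr).
\]
Then $\E\lambda_v=1/\tau$. Given the earlier coordinates of $O$, the probability that $v\in O$ is $b+(1-b)\lambda_v$.

\emph{Choice of the order.} Let $U$ be an initial segment of $\prec$. We bound the relative entropy $\mathcal H$ of $O\cap U$ with respect to $X_b\cap U$ in two ways. Let $A'$ be an independent copy of $A$. The likelihood ratio is $\E_{A'}\bigl[b^{-|A'\cap U|}\I_{\{A'\cap U\subseteq O\}}\bigr]$. Jensen's inequality, applied conditionally on $A$, and (\ref{eq.spread}) give
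\[
\mathcal H\le\E_A\ln\E_{A'}\,b^{-|A\cap A'\cap U|}
\le\E_A\ln\sum_{S\subseteq A\cap U}(2p/b)^{|S|}
\le\frac{2p}b\cdot\frac{|U|}\tau .
\]
On the other hand, the relative entropy of Bernoulli$(b+z)$ with respect to Bernoulli$(b)$ is at least $z^2/(2(b+z))$ for $z\ge0$. When $z=(1-b)\lambda_v$ and $\lambda_v>b$, this is at least $\lambda_v/12$. Put $e_v=\tau\,\E\lambda_v\I_{\{\lambda_v>b\}}$. By the chain rule,
\[
\sum_{v\in U}e_v\le12\tau\mathcal H\le24\ell^{-3}|U|.
\]
Given any weights $y_v\ge0$, order $X$ by decreasing weight. Summation by parts then gives $\sum_vy_ve_v\le24\ell^{-3}\sum_vy_v$. By the minimax theorem there is a distribution on orders under which the mean of $e_v$ is at most $24\ell^{-3}$ for \emph{every} $v$.

\emph{The procedure.} Draw an order from this distribution and build a set $O$ vertex by vertex. At $v$, compute $\lambda_v$ from the part of $O$ already built and make the trial. Put $v$ into $O$ if the trial succeeds or if $v\in B$. When $B$ is distributed as $X_b$, the conditional probability that $v\in O$ is $b+(1-b)\lambda_v$, so $O$ has its law in the planted model. Finally, draw $(A,B^*)$ from its conditional law given $O$ in that model. This proves (a), (b) and the bound on $\E f_v$.

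\emph{Globalness.} We have $f_v\le b\tau\le N\le e^\ell$. Fix the order and a set $T'$, and put $T_-=\{u\in T':u\prec v\}$. The coordinates of $B$ in $T'\setminus T_-$ are independent of $\lambda_v$ and of $B\cap T_-$. Since $B\subseteq O$,
\begin{align*}
\E\lambda_v\I_{\{T'\subseteq B\}}
&\le b^{|T'\setminus T_-|}\,\E\lambda_v\I_{\{T_-\subseteq O\}}
=b^{|T'\setminus T_-|}\,\pr(v\in A,\ T_-\subseteq A\cup B^*)\\
&\le b^{|T'\setminus T_-|}(p+b)^{|T_-|}/\tau\le(2b)^{|T'|}/\tau .
\end{align*}
In the second line we summed the first inequality of (\ref{eq.spread}) over the part of $T_-$ that lies in $A$. Averaging over the order, we obtain for $T'\subseteq T$
\[
\E(f_v\mid B\cap T=T')\le2^{|T'|}(1-b)^{-|T\setminus T'|}\le2^{|T|}.
\]
\end{proof}

\subsection{A level inequality}

Let $\xi_u$ be the $u$-th coordinate minus $b$, and put $\sigma^2=b(1-b)$. Write $f=\sum_Sc_S\prod_{u\in S}\xi_u$, and let $f^{=j}$ be the sum of the terms with $|S|=j$. The next lemma is a weak form of the level inequality for global functions of Keller, Lifshitz and Marcus \cite{klm}. We include a proof, which uses the replacement argument of Keevash, Lifshitz, Long and Minzer \cite{kllm}.

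\begin{lemma}\label{lem.level}
If $f$ is global, then $\|f^{=j}\|_2\le(8(\ell+1)^{3/2})^j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $r\in\{\ell,\ell+1\}$ be even and put $\kappa=2r^{3/2}$. We prove the bound $(4\kappa)^j$ by induction on $j$, for all ground sets at once. The case $j=0$ is clear.

Let $\eta_u$ be independent and uniform on $\{-\sigma,\sigma\}$. We have $|\E\xi_u^i|\le\sigma^2$ for $i\ge2$. Hence, for real $y$ and $z$,
\begin{align*}
\E(y+z\xi_u/r)^r&\le y^r+\sigma^2\sum_{i=2}^r\frac{|y|^{r-i}|z|^i}{i!}
\le y^r+\sigma^2y^{r-2}z^2+\sigma^2z^r\\
&\le\E(y+z\eta_u)^r+\sigma^2z^r .
\end{align*}
Put $F=f^{=j}$, and write $\partial_TF$ for its mixed derivative in the variables of $T$. Applying the last inequality to one variable at a time gives
\[
r^{-jr}\,\E F(\xi)^r=\E F(\xi/r)^r\le\sum_T\sigma^{2|T|}\,\E\bigl(\partial_TF(\eta)\bigr)^r .
\]
Bonami's inequality \cite[Theorem 9.21]{od} says that a multilinear polynomial of degree at most $j$ in independent random signs has $r$-norm at most $(r-1)^{j/2}$ times its $2$-norm. Also, $\sum_T\sigma^{2|T|}\|\partial_TF\|_2^2=2^j\|F\|_2^2$. With $H=\max_T\|\partial_TF\|_2\ge\|F\|_2$, it follows that
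\[
\|F\|_r\le r^{3j/2}\bigl(2^j\|F\|_2^2H^{r-2}\bigr)^{1/r}\le\kappa^jH .
\]
Since $0\le f\le e^\ell$ and $\E f\le1$, we have $\|f\|_{r/(r-1)}\le e$. H\"older's inequality now gives
\[
\|F\|_2^2=\E fF\le e\kappa^jH .
\]
If $H=\|F\|_2$, we are done. Otherwise $H$ is attained at a set $T$ of size $i\ge1$. We have $\partial_TF=(\partial_Tf)^{=j-i}$, and $\partial_Tf$ is a signed sum of $2^i$ restrictions of $f$. Each restriction is $2^i$ times a global function. By induction, $H\le4^i(4\kappa)^{j-i}\le(4\kappa)^j$. Thus $\|F\|_2^2\le e\kappa^j(4\kappa)^j\le(4\kappa)^{2j}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.bulk}}

Put
\[
L=\ell^9,\qquad R=\ell^3,\qquad M=\bigl\lceil(1+10\ell^{-2})\,x\tau/R\bigr\rceil,\qquad\mu=M/\tau .
\]
By (\ref{eq.tau}), $RM=(1+O(\ell^{-2}))x\tau$. Also, $\mu\ge x/R\ge b\ell^{10}$.

\emph{The process.} A \emph{pool} gives each vertex $L$ slots, each holding one bit. A \emph{run} starts from a pool of independent Bernoulli$(b)$ bits and makes $M$ steps. In a step, every vertex independently selects one of its slots uniformly at random. The selected bits define a set $B$. We apply Lemma~\ref{lem.step} to $B$, overwrite the selected slots with the bits of $B^*$, and add $A$ to the list. By (b), after every step the unconditional law of the pool is still that of independent Bernoulli$(b)$ bits.

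We make $R$ independent runs. The vertices that hold a $1$ in some final pool form a binomial random set of density at most $RLb=p\ell^{15}$. Enlarge it to a copy $Y$ of $X_{p\ell^{15}}$. By (a), every vertex that ever has a successful trial lies in $Y$ or in a listed member. It remains to fit a copy of $X_x$ inside the set of these vertices.

\emph{Every vertex is tried often enough.} Fix $v$ and one run, and let $T_v$ be the sum of $\bar\lambda_v$ over its $M$ steps. Let $Z_u$ be the number of ones in the slots of $u$ before a given step. Given the past, the mean of $\bar\lambda_v$ in that step is $g(Z)/\tau$, where
\[
g(Z)=\sum_Sc_S\prod_{u\in S}(Z_u/L-b)
\]
and $c_S$ are the coefficients of $f_v$. Unconditionally, the variables $Z_u/L-b$ are independent and centred, with variance $\sigma^2/L$. By Lemma~\ref{lem.level},
\[
\operatorname{Var}g(Z)=\sum_{j\ge1}L^{-j}\|f_v^{=j}\|_2^2=O(\ell^{-6}).
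\]
Together with (c), this gives $\E|g(Z)-1|=O(\ell^{-3})$ at every step. The differences $\bar\lambda_v-g(Z)/\tau$ are martingale increments, each of variance at most $\E\bar\lambda_v^2\le b/\tau$. Therefore
\[
\E|T_v-\mu|\le\sqrt{\mu b}+O(\mu\ell^{-3})=O(\mu\ell^{-3}).
\]
The $R$ runs give independent copies $\delta_1,\dots,\delta_R$ of $\max\{0,1-T_v/\mu\}\in[0,1]$. Each has mean $O(1/R)$. Hence $\E\exp(\sum_i\delta_i)=O(1)$, and $\pr(\sum_i\delta_i>5\ell)\le N^{-4}$.

Let $H_v$ be the sum of $-\ln(1-\lambda_v)$ over all $RM$ steps, and put $\bar x=-\ln(1-x)$. If $\sum_i\delta_i\le5\ell$, then
\[
H_v\ge\mu(R-5\ell)\ge x(1+10\ell^{-2})(1-5\ell^{-2})\ge x+x^2\ge\bar x .
\]
We conclude that
\begin{equation}\label{eq.hazard}
\pr(H_v<\bar x)\le N^{-4}.
\end{equation}

\emph{The coupling.} Take independent standard exponential variables $U_v$, $v\in X$, and define $X_x=\{v:U_v\le\bar x\}$. Carry out the runs one after another. Let the first success at $v$ occur at the trial where the accumulated sum of $-\ln(1-\lambda_v)$ first reaches $U_v$. Use fresh randomness for later trials at $v$ and for all other choices. Since the exponential distribution is memoryless, the law of the process is unchanged.

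Let $H_v'$ be the value that $H_v$ takes when all trials at $v$ are forced to fail and all other randomness is kept. It is independent of $U_v$. The vertex $v$ has no success exactly when $H_v'<U_v$, and in that case $H_v=H_v'$. Consequently,
\begin{align*}
\pr(v\in X_x,\ v\text{ has no success})&\le x\,\pr(H_v'<\bar x),\\
(1-x)\,\pr(H_v'<\bar x)=\pr(H_v'<\bar x<U_v)&\le\pr(H_v<\bar x).
\end{align*}
The lemma follows from (\ref{eq.hazard}).\hspace*{\fill}$\Box$

\subsection{Proof of Lemma \ref{lem.crude}}

Put $x=p\ell^{16}$. Conditioning the coupling of Lemma~\ref{lem.bulk} on $X_x$ gives a randomised algorithm that takes a subset of $X$ and outputs at most $2x\tau$ members of $\ci$. Let $\phi_v(S)$ be the probability that it leaves $v$ uncovered on input $S\cup\{v\}$. Then
\[
\E\phi_v(X_x)\le(p\ell^{15}+2xN^{-4})/x\le2/\ell .
\]

Give each vertex $J=20\ell$ slots holding independent Bernoulli$(x)$ bits, and let $Z_u$ count the ones at $u$. The set $Y'=\{u:Z_u\ge1\}$ is a binomial random set with density between $x$ and $Jx$. It therefore suffices to bound $\E\chi(Y')$.

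In one \emph{round}, we permute the slots of every vertex independently and uniformly. Let $Y_i$ be the set of vertices with a $1$ in slot $i$. We apply the algorithm to each of $Y_1,\dots,Y_J$. Given $Z$, a vertex $v\in Y'$ is left uncovered by the round with probability at most
\[
u_v=\E(\phi_v(Y_1)\mid Z)=\E\Bigl(J^{-1}\sum_i\phi_v(Y_i)\Bigm|Z\Bigr).
\]
The variable $u_v$ is independent of $Z_v$. Unconditionally, the $Y_i$ are independent copies of $X_x$. By Jensen's inequality, $\E e^{Ju_v}\le(1+4/\ell)^J=O(1)$. Thus $\pr(u_v>1/2)\le N^{-4}$.

Make $6\ell$ rounds, independent given $Z$. The expected number of vertices of $Y'$ that are never covered is at most $Jx|X|(N^{-4}+2^{-6\ell})\le1$. Hence
\[
\E\chi(Y')\le6\ell\cdot J\cdot2x\tau+1=O(p\ell^{18}\tau).
\]
\hspace*{\fill}$\Box$

\section{Intersection graphs}\label{sec.rig}

\subsection{Proof of Theorem \ref{thm.rig}}

For the lower bound, let $a_t$ be the expected number of classes with profile $t$ in an optimal colouring. Then (\ref{eq.lp1}) holds with equality. The left side of (\ref{eq.lp2}) is the expected number of ordered tuples of vertices that have a prescribed sequence of sizes, with profile $s$, and lie in one class. Such tuples are independent sets, so (\ref{eq.lp2}) holds with $\gamma=1$.

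For the upper bound, fix a large $n$, and let $(a_t)$ attain $\Lambda(\gamma)$ for $\gamma=\ln^{-26}n$. Let $u\to\infty$ be an auxiliary parameter. Form $X$ by taking $\lceil uP(x)/\binom mx\rceil$ copies of every set of $x$ attributes, for every $x$. Let $X^x$ consist of the elements of size $x$, so that $|X^x|/|X|\to P(x)$. Let $\ci$ consist of the subfamilies whose sets are pairwise disjoint. Put $N=n+n^{2/3}$ and $q=N/|X|$.

Spread a total weight $(1+1/n)a_t|X|/n$ evenly over the members of $\ci$ with profile $t$. There are exactly $D(s)\prod_x|X^x|^{s_x}$ ordered disjoint tuples with a given sequence of sizes of profile $s$. By symmetry, a member $S$ with profile $s$ has
\[
w[S]=\Bigl(1+\frac1n\Bigr)\frac{|X|}n\cdot\frac{\sum_ta_t\prod_x(t_x)_{s_x}}{D(s)\prod_x|X^x|^{s_x}} .
\]
For large $u$, (\ref{eq.lp1}) gives $w[S]\ge1$ when $|S|=1$. When $|S|\ge2$, (\ref{eq.lp2}) gives
\[
w[S]\le2(\gamma n/|X|)^{|S|-1}\le(q/\ln^{25}N)^{|S|-1}.
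\]
Theorem~\ref{thm.main} now yields $\E\chi(X_q)\le(1+O(1/\ln n))\Lambda(\gamma)$.

As $u\to\infty$, the intersection graph of $X_q$ converges in distribution to $G(\Pi,m,P)$, where $\Pi$ is Poisson with mean $N$. By Fatou's lemma and monotonicity in the number of vertices,
\[
\pr(\Pi\ge n)\,\E\chi(G(n,m,P))\le(1+O(1/\ln n))\Lambda(\gamma).
\]
Since $\pr(\Pi\ge n)\to1$, the theorem follows.\hspace*{\fill}$\Box$

\subsection{Proof of Theorem \ref{thm.uniform}}

Let $D_t$ be the probability that $t$ independent uniform $k$-sets are pairwise disjoint. For $tk\le m$ we have
\[
\frac{(m)_{tk}}{m^{tk}}\le D_t\le\prod_{i<t}\Bigl(1-\frac{ik}m\Bigr)^k .
\]
Since $\int_0^y-\ln(1-z)\,dz=y\psi(y)$, comparing sums with integrals gives
\begin{equation}\label{eq.D}
(t-1)k\,\psi((t-1)k/m)\le-\ln D_t\le tk\,\psi(tk/m).
\end{equation}

\begin{lemma}\label{lem.one}
Let $\gamma=\ln^{-26}n$. If $t\ge2$ and $D_t\ge(t/(\gamma n))^{t-1}$, then $\E\chi(G(n,m,k))\le(1+o(1))n/t$.
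\end{lemma}

\begin{proof}
Use the single profile $t$, with $a_t=n/t$. Condition (\ref{eq.lp2}) holds if $D_s\ge(t/(\gamma n))^{s-1}$ for $2\le s\le t$. The ratios $D_{s+1}/D_s=\binom{m-sk}k/\binom mk$ decrease with $s$, and hence so does $D_s^{1/(s-1)}$. It is therefore enough to check $s=t$.
\end{proof}

Put $t_0=xm/k$, so that $n/t_0=d/x=\Delta/(kx)$. From $x/2\le\psi(x)\le x$ we get $\min\{k,\ln\Delta\}\le kx\le2\ln\Delta$. By the hypotheses, $t_0\to\infty$ and $\ln(n/t_0)\sim\ln\Delta$. Fix $\eps\in(0,1)$.

First take $t=\lfloor(1-\eps)t_0\rfloor$. By (\ref{eq.D}) and the convexity of $\psi$,
\[
-\ln D_t\le t(1-\eps)\ln\Delta\le(t-1)\ln(\gamma n/t)
\]
for large $n$. Here we used $\ln\Delta\gg\ln\ln n$. Lemma~\ref{lem.one} gives $\E\chi\le(1+o(1))n/t$.

Next take $t=\lceil(1+\eps)t_0\rceil+1$. If $tk>m$, there is no independent set of size $t$. Otherwise $x<1$, so $k\psi(x)=\ln\Delta$. Now (\ref{eq.D}) and convexity give
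\[
\binom ntD_t\le\exp\bigl(t\ln(en/t)-(t-1)(1+\eps)\ln\Delta\bigr)\to0 .
\]
Thus $\chi\ge n/t$ whp. As $\eps$ is arbitrary, these two bounds and Markov's inequality prove the theorem.\hspace*{\fill}$\Box$

\section{Power-law intersection graphs}\label{sec.power}

Call a finite multiset $J$ of positive reals \emph{admissible} if every non-empty submultiset $\{z_1,\dots,z_j\}$ satisfies
\begin{equation}\label{eq.adm}
\sum_{i<i'}z_iz_{i'}\le j-1 .
\end{equation}
For an integer $h\ge2$, put $s_i=2^{i/h}$ and $\nu_i=s_i^{-\alpha}-s_{i+1}^{-\alpha}$. Consider the admissible multisets of the numbers $s_i$ with $|i|\le h^2$. They have at most $2\cdot4^h$ elements. Let $c_h$ be the minimum of $\sum_Ja_J$ over weights $a_J\ge0$ on these multisets such that each $s_i$ is covered, counting multiplicity, with weight at least $\nu_i$. Define
\[
c(\alpha)=\lim_{h\to\infty}c_h .
\]
The proof below shows that this limit exists and is finite.

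\medskip

\begin{proofof}{Theorem \ref{thm.power}}
Put $Q=n^{1-\alpha/2}$, so that $K=Q(\ln Q)^{-\alpha/2}$. Call $|S_v|/\sqrt{m\ln Q}$ the \emph{weight} of $v$. The expected number of vertices of weight at least $s$ is at most $C_0Ks^{-\alpha}$. For fixed $s$, their number is $(s^{-\alpha}+o_P(1))K$. For a fixed number of independent sets with weights $z_i=\Theta(1)$, the probability of being pairwise disjoint is
\begin{equation}\label{eq.disj}
Q^{-(1+o(1))\sum_{i<i'}z_iz_{i'}},
\end{equation}
because their sizes are $o(m)$. Fix $h$.

\emph{Lower bound.} For $|i|\le h^2$, give type $s_i$ to the $(\nu_i+o_P(1))K$ vertices with weight in $[s_i,s_{i+1})$. There are finitely many minimal inadmissible multisets $J$ of types, and each of them itself violates (\ref{eq.adm}). By (\ref{eq.disj}), the expected number of independent sets with types $J$ is $O(K^{|J|}Q^{-(|J|-1)-\delta})=o(K)$, for some $\delta>0$.

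Delete the $o_P(K)$ vertices of these sets. Every remaining independent set of typed vertices has an admissible multiset of types. Any colouring therefore gives a solution of the programme defining $c_h$, with right sides $(\nu_i-o_P(1))K$. Hence
\begin{equation}\label{eq.low}
\chi\ge(c_h-o_P(1))K .
\end{equation}

\emph{Upper bound.} We colour four groups of vertices with separate palettes. We use the fact that enlarging sets or adding vertices cannot decrease $\chi$.

(i) Vertices of weight at least $s_{h^2-1}$ receive individual colours. Whp there are $O(2^{-\alpha h}K)$ of them.

(ii) For $|i|\le h^2$, enlarge the sets with weight in $[s_{i-2},s_{i-1})$ to size $x_i=\lceil s_{i-1}\sqrt{m\ln Q}\rceil$. There are $(2^{2\alpha/h}\nu_i+o_P(1))K$ such vertices. Since $2\alpha<4$, whp this group embeds in $G(n',m,P')$, where $n'=\lceil2^{4/h}K\sum_i\nu_i\rceil$ and $P'(x_i)$ is proportional to $\nu_i$.

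Take an optimal solution for $c_h$, replace $s_i$ by $x_i$, and multiply it by $n'/\sum_i\nu_i$. It satisfies (\ref{eq.lp1}). Consider (\ref{eq.lp2}) for a profile with $j\ge2$ elements that is contained in a profile we use. The left side is $O(K)$. By (\ref{eq.adm}) and (\ref{eq.disj}), the right side is at least $K^jQ^{-2^{-2/h}(j-1)-o(1)}\gg K$. Theorem~\ref{thm.rig} gives $\E\chi(G(n',m,P'))\le(2^{4/h}c_h+o(1))K$.

(iii) Put $s_*=(\ln n)^{-2/(2-\alpha)}$. Divide the remaining vertices of weight at least $s_*$ into ranges $[s/2,s)$, where $s=2^{-i}$ and $s_*\le s\le2^{-h}$. Whp each range has at most $n_s=\lceil8C_0Ks^{-\alpha}\rceil$ vertices. It then embeds in $G(n_s,m,k)$ with $k=\lceil s\sqrt{m\ln Q}\rceil$.

Take $t=\lfloor1/(4s^2)\rfloor\ge4$. We have $tk=o(m)$, and (\ref{eq.D}) gives
\[
-\ln D_t\le t^2k^2/m\le(t/2)\ln Q\le\tfrac23(t-1)\ln Q .
\]
Since $n_s/t=Q^{1+o(1)}$, Lemma~\ref{lem.one} applies and gives $\E\chi(G(n_s,m,k))=O(Ks^{2-\alpha})$. The sum over all ranges is $O(2^{-(2-\alpha)h}K)$.

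(iv) Colour the vertices of weight below $s_*$ greedily, in order of decreasing set size. Let $v$ be such a vertex, with non-empty set, and put $y=(n/m)^{1/2}|S_v|\le s_*\sqrt{n\ln Q}$. Given $S_v$, the number of its neighbours with sets at least as large is binomial, with mean at most
\[
y\,\E Y\I_{\{Y\ge y\}}=O(y^{2-\alpha})=O(K/\ln n).
\]
By Chernoff's bound, whp $O(K/\ln n)$ colours suffice.

Altogether, $\chi$ is whp at most a non-negative random variable with mean at most
\[
\bigl(2^{4/h}c_h+O(2^{-(2-\alpha)h})+o(1)\bigr)K,
\]
where the implied constant depends only on $\alpha$ and $C_0$. Comparing with (\ref{eq.low}) shows that $c_{h'}\le2^{4/h}c_h+O(2^{-(2-\alpha)h})$ for all $h$ and $h'$. Thus $c_h$ has a finite limit. Markov's inequality and (\ref{eq.low}) then give $\chi/K\to c(\alpha)$ in probability.

\emph{The bound on $c(\alpha)$.} Let $j\ge0$ be the largest integer with $s_{-j}^2>2/3$. Give value $1$ to the types $s_i$ with $i>j$, value $1/2$ to those with $|i|\le j$, and value $0$ to the rest. By (\ref{eq.adm}), an admissible multiset has at most two elements of positive value, and only one if it has an element of value $1$. Its total value is therefore at most $1$. It follows that
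\[
c_h\ge\tfrac12\bigl(s_{-j}^{-\alpha}+s_{j+1}^{-\alpha}\bigr)-s_{h^2+1}^{-\alpha},
\]
and the right side tends to $\cosh(\frac\alpha2\ln\frac32)$ as $h\to\infty$.
\end{proofof}

\section{Concluding remarks}

We did not optimise the exponent $25$ in Theorem~\ref{thm.main}. The example in the introduction shows that a factor of order $\ln N/\ln\ln N$ must be lost. Is a factor $O_\eps(\ln N)$ enough to colour with $1+\eps$ times the predicted number of colours? If an $\eps$-fraction of the sample may be left uncoloured, is a factor depending only on $\eps$ enough? A positive answer to the second question would contain the Frankl--R\"odl--Pippenger theorem. It would also be a step towards removing the assumption $\ln\Delta\gg\ln\ln n$ from Theorem~\ref{thm.uniform}.

Our proof samples from conditional distributions and gives no efficient algorithm. In power-law intersection graphs a greedy algorithm finds a clique of asymptotically optimal size \cite{kb}. We do not know whether a colouring with $(c(\alpha)+o(1))K$ colours can be found efficiently, or whether $c(\alpha)$ has a closed form.

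\end{document}
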